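\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tail}{Tail}

\begin{document}

\title[Extensions of Chen simple modules]{Extensions of Chen simple modules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a directed graph and $K$ a field. Abrams, Mantese and Tonolo constructed projective resolutions of the Chen simple modules over the Leavitt path algebra $L_K(E)$ and, for finite $E$, described the groups $\Ext^1$ between these modules. We give a short proof of their results which is valid for every graph. The resolutions follow from one observation: a function on the tails of an infinite path $p$ which respects edges extends to a homomorphism on $V_{[p]}$. The extension groups can then be read off from a basis of paths. For irrational $p$ we identify the group itself, as a direct product modulo a direct sum.
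\end{abstract}

\maketitle

\section{Introduction}

The Leavitt path algebra $L_K(E)$ of a directed graph $E$ acts on the infinite paths of $E$: an edge attaches itself to the front of a path, and its ghost removes it. Chen \cite{C} showed that each tail equivalence class $[p]$ spans a simple module $V_{[p]}$, and that each sink gives a simple module in the same way. Abrams, Mantese and Tonolo \cite{AMT} found explicit projective resolutions of these modules. For finite graphs they went on to describe $\Ext^1$ between any two of them in terms of the graph, and deduced the existence of uniserial modules of every finite length when there is a cycle.

In \cite{AMT} the resolutions are obtained by expanding an element which annihilates $p$ into monomials $\alpha\beta^*$, with separate arguments for rational and irrational $p$. The extension groups are obtained through a degree function on $V_{[q]}$ and a study of the equations $(c-1)X=t$. Parts of this have since been shortened. \'Anh and Nam \cite{AN} give defining relations for Chen modules over arbitrary graphs; for irrational $p$ they use the idempotents $\delta_n$ which appear below, and they too work with expansions into monomials. Ko\c{c} and \"Ozayd\i n \cite{KO} (for algebras of polynomial growth) and Mantese and Tonolo \cite{MT} compute $\Ext^1$ between simple modules attached to cycles, allowing also twists by polynomials, which are not considered here. The paper \cite{MT} takes the basic resolution from \cite{AMT}.

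The proof given here never expands an element of the algebra. To show that a left ideal $I$ is the annihilator of $p$, we write down the inverse map from $V_{[p]}$ to the quotient by $I$. By Lemma \ref{tails} this has to be done only on the tails of $p$, and a one-line check remains in each of the two cases. Section \ref{res} obtains the resolutions in this way (Theorems \ref{res2} and \ref{res3}). In Section \ref{ext} we compute the extension groups (Theorems \ref{ext2} and \ref{ext3}) by sorting a basis of paths according to how long they follow $p$, and we end with the uniserial modules. No result of the papers just discussed is used, apart from Chen's construction, and the hypotheses of \cite{AMT} on finiteness and on infinite emitters are not needed.

\smallskip

We now fix notation. Throughout, $K$ is any field and $E=(E^0,E^1,s,r)$ is any graph. Paths are read from left to right, and vertices count as paths of length $0$. A closed path of positive length is \emph{simple} if it is not a power of a shorter one. We write $A=L_K(E)$. This is the $K$-algebra generated by the vertices, which are orthogonal idempotents, the edges $e=s(e)\,e\,r(e)$, and the ghost edges $e^*=r(e)\,e^*s(e)$, subject to
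\begin{itemize}
\item[(CK1)] $e^*e=r(e)$, and $e^*f=0$ for distinct edges $e,f$;
\item[(CK2)] $u=\sum_{s(e)=u}ee^*$ whenever $0<|s^{-1}(u)|<\infty$.
\end{itemize}
For a path $\alpha=e_1\cdots e_n$ put $\alpha^*=e_n^*\cdots e_1^*$, and put $u^*=u$ for a vertex $u$. We use two basic facts about $A$ (see \cite{AAS}): the vertices are nonzero, and $A$ is $\Z$-graded, with vertices, edges and ghost edges in degrees $0$, $1$ and $-1$.

Modules are left modules $M$ with $AM=M$, and $\Hom$ and $\Ext$ are taken in this category. For an idempotent $\varepsilon\in A$ we have $\Hom(A\varepsilon,M)\cong\varepsilon M$, so $A\varepsilon$ is projective. Right multiplication by $m$ is denoted by $\rho_m$.

Let $p=e_1e_2\cdots$ be an infinite path. Put $p_0=s(p)$ and $p_n=e_1\cdots e_n$. The \emph{tails} of $p$ are the paths $\tau_{>n}(p)=e_{n+1}e_{n+2}\cdots$ for $n\geq0$, and $\Tail(p)$ is the set of them. The class $[p]$ consists of the infinite paths which have a tail in common with $p$. We call $p$ \emph{rational} if $[p]$ contains $c^\infty=ccc\cdots$ for some closed path $c$, which may be taken to be simple. Otherwise $p$ is \emph{irrational}. For a sink $w$, let $[w]$ be the set of finite paths ending at $w$, and put $w^\infty=w$.

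\begin{definition}[\cite{C}]
Let $q$ be an infinite path or a sink. The \emph{Chen simple module} $V_{[q]}$ has $K$-basis $[q]$, with the following action on $y\in[q]$. The vertex $s(y)$ fixes $y$. An edge $e$ with $r(e)=s(y)$ sends $y$ to $ey$. If $y=ez$, then $e^*$ sends $y$ to $z$. All other generators send $y$ to $0$.
\end{definition}

These modules are indeed simple \cite[Section 3]{C}, a fact we need only in Corollary \ref{uniserial}.

\section{Projective resolutions of Chen simple modules via tails}\label{res}

As in \cite{AMT}, we distinguish three types of Chen simple module:
\begin{enumerate}
\item $V_{[w]}$, for a sink $w$;
\item $V_{[c^\infty]}$, for a simple closed path $c$;
\item $V_{[p]}$, for an irrational infinite path $p$.
\end{enumerate}

\begin{proposition}[Type (1), \cite{C}]\label{res1}
If $w$ is a sink, then $\rho_w:Aw\to V_{[w]}$ is an isomorphism. In particular $V_{[w]}$ is projective.
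\end{proposition}

\begin{proof}
Since $e^*w=0$ for every edge $e$, the span in $A$ of the paths ending at $w$ is stable under the generators, and so equals $Aw$. The map $\rho_w$ takes this spanning family to the basis $[w]$.
\end{proof}

Now let $p$ be an infinite path with source $v$. The map $\rho_p:Av\to V_{[p]}$ is onto, because $\alpha\tau_{>n}(p)=\alpha p_n^*\cdot p$. The next lemma is our only tool for finding its kernel. Call a function $\varphi$ from $\Tail(p)$ to a module \emph{compatible} if
\[
\varphi(ey)=e\,\varphi(y)\qquad\text{for every tail $ey$ of $p$, where } e\in E^1 .
\]

\begin{lemma}\label{tails}
Every compatible function $\varphi:\Tail(p)\to M$ extends to a homomorphism $V_{[p]}\to M$.

Consequently, a submodule $I\subseteq\Ker(\rho_p)$ equals $\Ker(\rho_p)$ as soon as there is a compatible function $\varphi:\Tail(p)\to Av/I$ with $\varphi(p)=v+I$.
\end{lemma}

\begin{proof}
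Write $x\in[p]$ as $\alpha y$ with $y\in\Tail(p)$, and put $\varphi(x)=\alpha\varphi(y)$. By compatibility, this value is unchanged when the first edge of $y$ is moved to the end of $\alpha$. Any two factorizations of $x$ are related by such moves. So the extension is well defined, and we may always take $\alpha$ of positive length. Then for each generator $g$ of $A$ the product $g\alpha$ is zero or a path ending at $s(y)$, and hence
\[
\varphi(gx)=\varphi((g\alpha)y)=g\alpha\,\varphi(y)=g\,\varphi(x).
\]
Thus the $K$-linear extension of $\varphi$ is a homomorphism. For the consequence, if $a\in\Ker(\rho_p)$ then $a+I=a\varphi(p)=\varphi(ap)=0$.
\end{proof}

\begin{theorem}[Type (2)]\label{res2}
Let $c$ be a simple closed path with source $v$. Then
\[
0\longrightarrow Av\xrightarrow{\ \rho_{c-v}\ }Av\xrightarrow{\ \rho_{c^\infty}\ }V_{[c^\infty]}\longrightarrow0
\]
is a projective resolution. In particular $V_{[c^\infty]}$ is finitely presented.
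\end{theorem}

\begin{proof}
Write $c=e_1\cdots e_\ell$. Deleting the first edge permutes the tails of $c^\infty$ cyclically. So their number $k$ divides $\ell$, and $c=(e_1\cdots e_k)^{\ell/k}$. As $c$ is simple, $k=\ell$. Thus the tails are the distinct paths $d_ic^\infty$ for $1\leq i\leq\ell$, where $d_i=e_{i+1}\cdots e_\ell$ and $d_\ell=v$.

The submodule $I=A(c-v)$ annihilates $c^\infty$. Put $\varphi(d_ic^\infty)=d_i+I$. This is compatible, because
\[
d_i=e_{i+1}d_{i+1}\quad(1\leq i<\ell)\qquad\text{and}\qquad d_\ell=v\equiv c=e_1d_1\pmod I .
\]
By Lemma \ref{tails}, $\Ker(\rho_{c^\infty})=I$. Finally, $\rho_{c-v}$ is injective: if $a\neq0$, then the lowest degree occurring in $a$ does not occur in $ac$, so $ac\neq a$.
\end{proof}

For an infinite path $p=e_1e_2\cdots$ with source $v$, the idempotents $p_np_n^*$ form a decreasing chain starting at $v$. Their differences
\[
\delta_n=p_np_n^*-p_{n+1}p_{n+1}^*\qquad(n\geq0)
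\]
are therefore orthogonal idempotents in $vAv$.

\begin{theorem}[Type (3)]\label{res3}
Let $p$ be an irrational infinite path with source $v$. Then
\[
0\longrightarrow\bigoplus_{n\geq0}A\delta_n\longrightarrow Av\xrightarrow{\ \rho_p\ }V_{[p]}\longrightarrow0
\]
is a projective resolution.
\end{theorem}

\begin{proof}
The submodule $I=\bigoplus_nA\delta_n$ is projective and annihilates $p$. The tails $\tau_{>n}(p)$ are distinct, since $\tau_{>m}(p)=\tau_{>n}(p)$ with $m<n$ would give $\tau_{>m}(p)=(e_{m+1}\cdots e_n)^\infty$. Put $\varphi(\tau_{>n}(p))=p_n^*+I$. This is compatible, because
\[
p_n^*-e_{n+1}p_{n+1}^*=p_n^*\delta_n\in I .
\]
By Lemma \ref{tails}, $\Ker(\rho_p)=I$.
\end{proof}

The two corollaries which follow put these resolutions into the other forms stated in \cite{AMT}. Let
\[
X_n(p)=\{f\in E^1\mid s(f)=s(e_{n+1}),\ f\neq e_{n+1}\}
\]
be the set of \emph{exits} of $p$ after $n$ steps.

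\begin{corollary}\label{exits}
Let $p$ be an irrational infinite path.
\begin{enumerate}
\item If $X_n(p)$ is finite, then $A\delta_n=\bigoplus_{f\in X_n(p)}Af^*p_n^*\cong\bigoplus_{f\in X_n(p)}Ar(f)$.
\item $V_{[p]}$ is finitely presented if and only if it is projective, if and only if $X_n(p)=\emptyset$ for almost all $n$. These conditions fail when $E$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By (CK2), $\delta_n$ is the sum of the orthogonal idempotents $p_nff^*p_n^*$ for $f\in X_n(p)$. Each of these generates $Af^*p_n^*$, which $\rho_{p_nf}$ maps isomorphically onto $Ar(f)$.

(2) If $X_n(p)=\emptyset$ then $\delta_n=0$, while if $f\in X_n(p)$ then $f^*p_n^*\delta_np_nf=r(f)\neq0$. So if almost all $X_n(p)$ are empty, then $\Ker(\rho_p)$ is generated by an idempotent, and $V_{[p]}$ is projective and finitely presented. Otherwise $\Ker(\rho_p)$ is not finitely generated. It is then not a summand of $Av$, so $V_{[p]}$ is not projective; and by Schanuel's lemma $V_{[p]}$ is not finitely presented. Lastly, in a finite graph a path without exits from some point on returns to a vertex and then repeats itself, so it is rational.
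\end{proof}

\begin{corollary}\label{variants}
\begin{enumerate}
\item If $E$ is finite and $c$ is a simple closed path, then Theorem \ref{res2} also holds with $1$ in place of $v$.
\item Let $c$ be a simple closed path or a sink, let $\alpha$ be a path from $u$ to $v=s(c)$, and put $z=\alpha c\alpha^*-u$. Then $\rho_{\alpha c^\infty}:Au\to V_{[c^\infty]}$ is onto, and its kernel is the projective module $Az$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We have $A=Av\oplus A(1-v)$. The map $\rho_{c-1}$ is $\rho_{c-v}$ on the first summand and $-1$ on the second, and the second annihilates $c^\infty$.

(2) The map sends $\alpha^*$ to the generator $c^\infty$, and $z$ to $0$. If $a$ is in the kernel, then $a\alpha=b(c-v)$ for some $b$, by Theorem \ref{res2} or Proposition \ref{res1}. Since $(c-v)\alpha^*=\alpha^*z$ and $u-\alpha\alpha^*=(\alpha\alpha^*-u)z$, we get
\[
a=a\alpha\alpha^*+a(u-\alpha\alpha^*)\in Az .
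\]
If $c$ is a sink, then $-z$ is idempotent. Otherwise $\rho_z:Au\to Az$ is an isomorphism, by the degree argument of Theorem \ref{res2}.
\end{proof}

\begin{remark}
These results contain \cite[Theorems 2.8, 2.13 and 2.20, Corollaries 2.17 and 2.21]{AMT}. The kernel in Theorem \ref{res3} was found in this form and generality in \cite[Theorem 3.3]{AN}. Lemma \ref{tails} is related to the direct limit description of $V_{[p]}$ in \cite[Theorem 3.2]{AN}. It is also close in spirit to the construction of $A$-modules from representations of the path algebra of ghost edges \cite{AB,AR,BW,Anh}, with the span of the tails as the representation.
\end{remark}

\section{Extension groups and uniserial modules}\label{ext}

Fix a Chen simple module $T=V_{[q]}$, of any type. For a vertex $v$, the space $vT$ has as a basis the paths in $[q]$ which start at $v$. Put
\[
U(T)=\{v\in E^0\mid vT\neq0\}.
\]
If $0\to Q\to Av\to S\to0$ is exact, then $\Ext^1(S,T)$ is the cokernel of the restriction map
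\[
vT\cong\Hom(Av,T)\longrightarrow\Hom(Q,T).
\]
For type (1) there is nothing to compute: $\Ext^1(V_{[w]},T)=0$ by Proposition \ref{res1}.

For a simple closed path $c$, let $L_{(c,q)}$ be the set of paths in $[q]$ which start at $s(c)$ but do not begin with $c$.

\begin{theorem}[Type (2)]\label{ext2}
Let $c$ be a simple closed path with source $v$. Then $\Ext^1(V_{[c^\infty]},T)\cong vT/(c-v)T$, and a $K$-basis is given by the classes of the paths in
\[
B=\begin{cases}
L_{(c,q)}&\text{if }c^\infty\notin[q],\\
L_{(c,q)}\cup\{c^\infty\}&\text{if }c^\infty\in[q].
\end{cases}
\]
So the dimension is $|L_{(c,q)}|$ if $T\neq V_{[c^\infty]}$, and $|L_{(c,q)}|+1$ if $T=V_{[c^\infty]}$. The group is nonzero if and only if $v\in U(T)$.
\end{theorem}

\begin{proof}
The isomorphism comes from Theorem \ref{res2}. Passing to the quotient identifies each basis path $y$ of $vT$ with $cy$ and imposes no other relation, so the quotient has one basis vector for each class of paths so identified. Every $y\neq c^\infty$ is uniquely of the form $c^kz$ with $k\geq0$ and $z\in L_{(c,q)}$. Hence the classes are the sets $\{z,cz,c^2z,\dots\}$ for $z\in L_{(c,q)}$, together with $\{c^\infty\}$ if $c^\infty\in[q]$. There is at least one class exactly when $vT\neq0$.
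\end{proof}

In particular $\Ext^1(V_{[c^\infty]},V_{[c^\infty]})\neq0$, so $V_{[c^\infty]}$ has projective dimension exactly $1$.

\begin{theorem}[Type (3)]\label{ext3}
Let $p$ be an irrational infinite path. Then
\[
\Ext^1(V_{[p]},T)\ \cong\ \prod_{n\geq0}\delta_nT\Big/\bigoplus_{n\geq0}\delta_nT ,
\]
and $\delta_nT$ has as a basis the paths $p_nfz\in[q]$ with $f\in X_n(p)$. The group is nonzero if and only if $r(X_n(p))\cap U(T)\neq\emptyset$ for infinitely many $n$, and in that case it is infinite dimensional.
\end{theorem}

\begin{proof}
Let $v=s(p)$. By Theorem \ref{res3}, the group is the cokernel of
\[
vT\longrightarrow\prod_n\delta_nT,\qquad t\longmapsto(\delta_nt)_n .
\]
The idempotent $\delta_n$ fixes the paths in $[q]$ which begin with $p_n$ but not with $p_{n+1}$, and kills the others. Since $r(p_n)$ is not a sink, the paths it fixes are those of the stated form $p_nfz$. A basis path of $vT$ is either $p$, which every $\delta_n$ kills, or is fixed by exactly one $\delta_n$ and killed by the rest. So the image of the map is $\bigoplus_n\delta_nT$.

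By the description of its basis, $\delta_nT\neq0$ if and only if $r(X_n(p))$ meets $U(T)$. If this happens for only finitely many $n$, the product equals the sum. Otherwise the quotient contains a copy of $K^{\N}/K^{(\N)}$. This space is infinite dimensional, because the characteristic functions of disjoint infinite subsets of $\N$ are independent in it.
\end{proof}

\begin{remark}
For finite $E$, Theorem \ref{ext2} is \cite[Theorem 3.10 and Proposition 3.13]{AMT}, with the same basis. Counting by means of the paths $c^kz$ is also the method of \cite{KO} and \cite[Section 5]{MT} for cycles which meet no other cycle.

The last sentence of Theorem \ref{ext3} is, for finite $E$, \cite[Theorem 3.21]{AMT}. The formula for the group gives more. By the Erd\H{o}s--Kaplansky theorem, $\dim_KK^{\N}=|K|^{\aleph_0}$ \cite[Chapter IX, \S5]{J}, and $K^{\N}/K^{(\N)}$ has this same uncountable dimension. If $E$ is countable, then $\prod_n\delta_nT$ has at most $|K|^{\aleph_0}$ elements. So for countable $E$ the dimension of $\Ext^1(V_{[p]},T)$ is either $0$ or exactly $|K|^{\aleph_0}$.
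\end{remark}

\begin{example}
Let $E$ have one vertex and two loops, and let $T=V_{[q]}$ be any Chen simple module. The set $[q]$ is countably infinite. For a simple closed path $c$, the set $L_{(c,q)}$ contains $gy$ for every $y\in[q]$, where $g$ is the loop with which $c$ does not begin. So $\Ext^1(V_{[c^\infty]},T)$ has dimension $\aleph_0$. An irrational path $p$ has an exit at every step, so $\Ext^1(V_{[p]},T)$ has dimension $|K|^{\aleph_0}$.
\end{example}

We finish with the application to uniserial modules \cite[Corollary 3.25]{AMT}. The argument is the standard one behind the criterion quoted in \cite[Lemma 3.24]{AMT}. It needs only that Chen simple modules have projective dimension at most $1$, so it applies to every graph.

\begin{corollary}\label{uniserial}
Let $S$ be a Chen simple module with $\Ext^1(S,S)\neq0$, and let $W$ be a uniserial module having a submodule $N$ with $W/N\cong S$. Then there is a uniserial module $M\supseteq W$ with $M/W\cong S$.

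Hence for each $n\geq1$ there is a uniserial module of length $n$ whose composition factors are all isomorphic to $S$. In particular, if $E$ contains a cycle, then $L_K(E)$ has indecomposable modules of every finite length $n\geq1$.
\end{corollary}

\begin{proof}
By Section \ref{res} we have $\Ext^2(S,N)=0$, so $\Ext^1(S,W)\to\Ext^1(S,W/N)$ is onto. We may therefore choose an extension $0\to W\to M\to S\to0$ for which $W/N$ is not a summand of $M/N$. Let $Y$ be a submodule of $M$ not contained in $W$, so that $Y+W=M$. If $Y\cap W\subseteq N$, then $(Y+N)/N$ would be a complement of $W/N$. So $Y\cap W\not\subseteq N$. As $W$ is uniserial and $N$ is maximal in $W$, this forces $W\subseteq Y$, and so $Y=M$. Thus every proper submodule of $M$ lies in $W$, and $M$ is uniserial.

The second statement follows by induction, starting from $W=S$. For the third, take $S=V_{[c^\infty]}$ for a cycle $c$ and apply Theorem \ref{ext2}.
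\end{proof}

\end{document}
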